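\documentclass[11pt, leqno]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\renewcommand{\Pr}{\operatorname{\mathbb{P}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\lest}{\le_{\rm st}}
\newcommand{\lelr}{\le_{\rm lr}}
\newcommand{\Snw}{S^{\rm nw}}
\newcommand{\Sse}{S^{\rm se}}

\begin{document}

\title{On Total Positivity and Likelihood Ratio Order:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D\"umbgen and M\"osching showed that the law of a random pair $(X,Y)$ is totally positive of order two (TP2) precisely when the conditional law of $Y$, given $X = x$, has a version which increases with $x$ in likelihood ratio order. A short proof of this theorem is given, for arbitrary distributions. A univariate lemma, obtained from a sign change argument, is applied once in each coordinate, and the remaining null set is filled by a supremum. The same tools yield the analogous theorem for stochastic order and the description of TP2 distributions by densities.
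\end{abstract}

\section{Introduction}

In regression with a real covariate $X$ and a real response $Y$, it is often plausible that larger values of $X$ favour larger values of $Y$. One may formalize this by requiring the conditional distribution of $Y$, given $X = x$, to be isotonic (non-decreasing) in $x$ with respect to one of the following relations.
\begin{description}
\item[Stochastic order.] For distributions $Q_1, Q_2$ on $\R$, we write $Q_1 \lest Q_2$ when $Q_1((y,\infty))$ never exceeds $Q_2((y,\infty))$.
\item[Likelihood ratio order.] For finite measures $M_1, M_2$ on $\R$, we write $M_1 \lelr M_2$ when they have densities $g_1, g_2 : \R \to [0,\infty)$ with respect to some $\sigma$-finite measure such that $g_2/g_1 \in [0,\infty]$ is isotonic on $\{g_1 + g_2 > 0\}$. With denominators cleared, this says that for all $x < y$,
\begin{equation}
\label{eq:g}
	g_1(y) g_2(x) \ \le \ g_1(x) g_2(y) .
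\end{equation}
\end{description}

If $(X,Y)$ has a joint density, the link between likelihood ratio order and total positivity is classical, see \cite{Karlin}. For the passage between inequalities for sets and inequalities for a joint density, see the appendix of \cite{MW}. Definitions of total positivity which need no density were studied by \cite{BSS} and \cite{CMS}. A weaker property, total positivity of conditional distribution functions, is the subject of \cite{FT} and \cite{FW}.

The equivalence for arbitrary bivariate distributions is due to \cite{DM}, henceforth DM, and theirs is the only proof we know. They first establish a constructive Radon--Nikodym theorem for isotonic densities (their Lemma~23). From it they derive a characterization of $\lelr$ (Theorem~1) and a stochastically ordered kernel (Theorem~11). The likelihood ratio order of that kernel (Theorem~13) is then verified by a limit along shrinking intervals. At several stages, atoms and gaps of the distribution of $X$ require separate treatment.

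The goal of this note is a simpler proof. Instead of constructing a particular kernel, we observe that \emph{every} kernel is already ordered outside a null set. The reason is that total positivity is the same univariate condition in both coordinates. In the first coordinate this condition takes us from sets to points, and in the second one it is the likelihood ratio order. The proof of the main theorem involves no differentiation, no conditioning on intervals and no case distinction for atoms or gaps. It uses no result of DM. It relies on basic measure theory only, including the Radon--Nikodym theorem and the existence of regular conditional distributions. Unlike DM's construction, it does not produce a closed formula for the kernel, which is not part of the theorem.

Section~\ref{Sec:LR} states the univariate lemma. Section~\ref{Sec:Biv} states the main result, Theorem~\ref{Thm:Main}, and its refinement in terms of densities, Theorem~\ref{Thm:Density}. The proofs are collected in Section~\ref{Sec:Proofs}.

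\section{Likelihood ratio order}
\label{Sec:LR}

All sets to which a measure is applied are Borel sets, and $A < B$ means that $a < b$ for all $a \in A$ and $b \in B$.

\begin{Lemma}
\label{Lem:LR}
Let $M_1, M_2$ be finite measures on $\R$. Let $g_1, g_2 : \R \to [0,\infty)$ be any densities of them with respect to any $\sigma$-finite measure $\mu$, and let $D$ be any dense subset of $\R$. Then the following statements are equivalent.
\begin{description}
\item[(a)] $M_1 \lelr M_2$.
\item[(b)] $M_1(B) M_2(A) \le M_1(A) M_2(B)$ whenever $A < B$.
\item[(c)] The inequality in (b) holds for $A = (a,b]$ and $B = (b,c]$ with $a < b < c$ in $D$.
\item[(d)] There is a $\mu$-null set $N$ such that \eqref{eq:g} holds for all $x < y$ in $\R \setminus N$.
\end{description}
\end{Lemma}

\begin{Remark}
\label{Rem:LR}
For probability measures, the equivalence of (a), (b) and (c) is Theorem~1 of DM. Statement~(d), about densities which are given in advance, is the form we need. Its proof rests on the classical idea that monotonicity of $g_2/g_1$ is a restriction on the sign changes of $g_2 - t g_1$, see \cite{Karlin}. Note also that for probability measures, (b) with $A = (-\infty,y]$ and $B = (y,\infty)$ reduces to $M_1(B) \le M_2(B)$. Thus $\lelr$ implies $\lest$.
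\end{Remark}

\section{Bivariate distributions}
\label{Sec:Biv}

Let $R$ be the distribution of $(X,Y)$, and let $P$ and $Q$ be those of $X$ and $Y$. The interval
\[
	\XX \ := \ \bigl\{ x \in \R : P((-\infty,x]) > 0 \ \text{and} \ P([x,\infty)) > 0 \bigr\}
\]
satisfies $P(\XX) = 1$. A \emph{kernel for $R$} is a stochastic kernel $K$ from $\R$ to $\R$ such that, for each $B$, the function $K(\cdot,B)$ is a density of the measure $R(\cdot \times B)$ with respect to $P$. Such a kernel always exists. Any stochastic kernel which agrees with it for $P$-almost all $x$ is again a kernel for $R$.

\subsection{Ordered conditional distributions}

The main result concerns the inequality
\begin{equation}
\label{eq:R}
	R(A_1 \times B_2) \, R(A_2 \times B_1) \ \le \ R(A_1 \times B_1) \, R(A_2 \times B_2) .
\end{equation}

\begin{Theorem}[DM, Theorem~13]
\label{Thm:Main}
For any distribution $R$ on $\R \times \R$, the following statements are equivalent.
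\begin{description}
\item[(i)] $R$ is TP2, that is, \eqref{eq:R} holds whenever $A_1 < A_2$ and $B_1 < B_2$.
\item[(ii)] For some dense set $D \subset \R$, inequality~\eqref{eq:R} holds for all $A_j = (x_{j-1},x_j]$ and $B_j = (y_{j-1},y_j]$ with $x_0 < x_1 < x_2$ and $y_0 < y_1 < y_2$ in $D$.
\item[(iii)] Some kernel $K$ for $R$ satisfies $K(x_1,\cdot) \lelr K(x_2,\cdot)$ for all $x_1 < x_2$ in $\XX$.
\end{description}
\end{Theorem}

\begin{Remark}[Stochastic order; DM, Theorem~11]
\label{Rem:st}
The theorem remains true if $\lelr$ is replaced by $\lest$ and \eqref{eq:R} by
\[
	R(A_1 \times (y,\infty)) \, P(A_2) \ \le \ P(A_1) \, R(A_2 \times (y,\infty)) ,
\]
required for all $y \in \R$ in (i) and for all $y \in D$ in (ii).
\end{Remark}

\subsection{Totally positive densities}

A TP2 distribution need not have a density with respect to $P \otimes Q$, as the case $X = Y$ with continuous $P$ shows. To describe what is true instead, DM use the isotonic functions
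\begin{align*}
	\Snw(x) \ &:= \ \min \bigl\{ y \in [-\infty,\infty] : \Pr(X \le x, Y > y) = 0 \bigr\} , \\
	\Sse(x) \ &:= \ \max \bigl\{ y \in [-\infty,\infty] : \Pr(X \ge x, Y < y) = 0 \bigr\} .
\end{align*}
We write $\XX_o := \{x \in \XX : \Snw(x) \le \Sse(x)\}$ and $I(x) := \R \cap [\Sse(x), \Snw(x)]$. A function $h$ of two variables is called TP2 if $h(x_1,y_2) h(x_2,y_1) \le h(x_1,y_1) h(x_2,y_2)$ for all $x_1 < x_2$ and $y_1 < y_2$.

\begin{Theorem}[DM, Theorem~18]
\label{Thm:Density}
Let $R$ be TP2, and let $S : \XX_o \to \R$ be any isotonic function with $\Snw \le S \le \Sse$ on $\XX_o$. Then the kernel in Theorem~\ref{Thm:Main}~(iii) can be chosen with two further properties.
\begin{description}
\item[(a)] For $x \in \XX_o$, $K(x,\cdot)$ is the Dirac measure at $S(x)$.
\item[(b)] For $x \in \XX \setminus \XX_o$, $K(x,\cdot)$ has a bounded $Q$-density $h(x,\cdot)$ which vanishes outside $I(x)$. The function $h$ is TP2 on $(\XX \setminus \XX_o) \times \R$.
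\end{description}
\end{Theorem}

\section{Proofs}
\label{Sec:Proofs}

\subsection{Proof for Section~\ref{Sec:LR}}

We use two elementary facts. First, for numbers $r_1, r_2, s_1, s_2 \ge 0$,
\begin{equation}
\label{eq:t}
	r_2 s_1 > r_1 s_2
	\quad\Longleftrightarrow\quad
	r_2 > t r_1 \ \text{and} \ s_2 < t s_1 \ \text{for some rational} \ t > 0 .
\end{equation}
Indeed, either side forces $r_2, s_1 > 0$, and then both say that $s_2/s_1 < r_2/r_1$.

Second, let $J$ be an open interval, and let a finite signed measure be nonnegative on all intervals $(a,b]$ with endpoints in $D \cap J$. Then it is nonnegative on all Borel subsets of $J$. This is because open subsets of $J$ are increasing limits of finite disjoint unions of such intervals, and finite measures are outer regular.

\begin{proof}[\bf Proof of Lemma~\ref{Lem:LR}]
Redefining $g_1$ and $g_2$ to be zero on $N$ shows that (d) implies (a). If (a) holds, we integrate \eqref{eq:g} over $(x,y) \in A \times B$ and obtain (b), of which (c) is a special case.

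Now assume (c). Fix a rational $t > 0$ and put $\sigma := M_2 - t M_1$. By (c) and \eqref{eq:t}, for $a < b < c$ in $D$,
\begin{equation}
\label{eq:sign}
	\sigma((a,b]) > 0 \quad\text{implies}\quad \sigma((b,c]) \ge 0 .
\end{equation}
Let $E$ be the set of all $b \in D$ such that $\sigma((a,b]) > 0$ for some $a < b$ in $D$, and let $z_t := \inf E \in [-\infty,\infty]$. In the situation of \eqref{eq:sign} we also have $\sigma((a,c]) > 0$, so $E$ contains $D \cap (z_t,\infty)$. Hence $\sigma$ is nonnegative on intervals with endpoints in $D \cap (z_t,\infty)$, by \eqref{eq:sign}. It is nonpositive on intervals with endpoints in $D \cap (-\infty,z_t)$, by definition of $z_t$. Consequently, outside a $\mu$-null set $N_t$,
\[
	g_2 \le t g_1 \ \ \text{on} \ (-\infty,z_t)
	\qquad\text{and}\qquad
	g_2 \ge t g_1 \ \ \text{on} \ (z_t,\infty) .
\]
Let $N := \bigcup_t N_t$. If points $x < y$ outside $N$ violated \eqref{eq:g}, then \eqref{eq:t} would give a rational $t > 0$ with $g_2(x) > t g_1(x)$ and $g_2(y) < t g_1(y)$. This would force $y \le z_t \le x$, a contradiction. Thus (d) holds.
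\end{proof}

\subsection{Proofs for Section~\ref{Sec:Biv}}

The next lemma removes exceptional sets. The idea of defining a survival function as a supremum from the left also appears in DM, where it is applied to conditional probabilities given intervals.

\begin{Lemma}
\label{Lem:Fill}
Let $K_0$ be a kernel for $R$, and let $G \subset \XX$ satisfy $P(G) = 1$. If $K_0(x,\cdot)$ is isotonic in $x \in G$ with respect to $\lelr$ or $\lest$, then some kernel for $R$ is isotonic on all of $\XX$ with respect to the same order.
\end{Lemma}

\begin{proof}[\bf Proof of Lemma~\ref{Lem:Fill}]
In both cases, $K_0(u,(y,\infty))$ is isotonic in $u \in G$, see Remark~\ref{Rem:LR}. For $x \in \XX$ there are $u', u'' \in G$ with $u' \le x \le u''$, by definition of $\XX$. Therefore
\[
	K(x,(y,\infty)) \ := \ \sup_{u \in G,\, u \le x} K_0(u,(y,\infty))
\]
lies between $K_0(u',(y,\infty))$ and $K_0(u'',(y,\infty))$, so it tends to $1$ as $y \to -\infty$ and to $0$ as $y \to \infty$. It is antitonic in $y$, and it is right-continuous because a right limit is a further supremum. Hence it defines a distribution $K(x,\cdot)$. For $x \notin \XX$ put $K(x,\cdot) := K_0(x,\cdot)$. On $\XX$, the function $K(\cdot,(y,\infty))$ is isotonic and thus measurable, so $K$ is a stochastic kernel. Since $K = K_0$ on $G$, it is a kernel for $R$. This settles the case of $\lest$.

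In the case of $\lelr$, let $x_1 < x_2$ in $\XX$. For $j = 1,2$ choose points $u_{jn} \in G \cap (-\infty,x_j]$ which, as $n \to \infty$, eventually reach or exceed any given point of that set. Replacing $u_{2n}$ with $\max(u_{1n},u_{2n})$, we may assume that $u_{1n} \le u_{2n}$. Then $K_0(u_{1n},\cdot) \lelr K_0(u_{2n},\cdot)$, and $K_0(u_{jn},(a,b]) \to K(x_j,(a,b])$ for all $a < b$. So statement~(c) of Lemma~\ref{Lem:LR} passes to the limit, and $K(x_1,\cdot) \lelr K(x_2,\cdot)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Main}]
For a kernel $K$ for $R$, consider the inequality
\begin{equation}
\label{eq:K}
	K(x_1,B_2) \, K(x_2,B_1) \ \le \ K(x_1,B_1) \, K(x_2,B_2) .
\end{equation}
For fixed $x_1, x_2$, this is the inequality in Lemma~\ref{Lem:LR}~(b) for the measures $K(x_j,\cdot)$. For fixed $B_1, B_2$, it is inequality~\eqref{eq:g} for the $P$-densities $K(\cdot,B_j)$ of the measures $R(\cdot \times B_j)$.

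Assume (iii), and let $B_1 < B_2$. By Lemma~\ref{Lem:LR}, \eqref{eq:K} holds for all $x_1 < x_2$ in $\XX$. Integrating it over $A_1 \times A_2$ with respect to $P \otimes P$ gives (i). Clearly (i) implies (ii).

Assume (ii). We may take $D$ countable. Let $K$ be any kernel for $R$. For $B_j = (y_{j-1},y_j]$ with $y_0 < y_1 < y_2$ in $D$, condition~(ii) is statement~(c) of Lemma~\ref{Lem:LR} for the measures $R(\cdot \times B_j)$. By statement~(d), inequality~\eqref{eq:K} holds for all $x_1 < x_2$ outside a $P$-null set. Let $G$ be $\XX$ with these countably many null sets removed. For $x_1 < x_2$ in $G$, the measures $K(x_j,\cdot)$ now satisfy statement~(c) themselves, so $K(x_1,\cdot) \lelr K(x_2,\cdot)$. Lemma~\ref{Lem:Fill} yields (iii).
\end{proof}

This completes the proof of the main theorem. What follows concerns the two supplements.

\begin{proof}[\bf Proof of Remark~\ref{Rem:st}]
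Apply Lemma~\ref{Lem:LR} with $\mu = P$, $g_1 = 1$ and $g_2 = K(\cdot,(y,\infty))$. The implication from (d) to (b) shows that (iii) implies (i), and (i) implies (ii). Under (ii), with $D$ countable, the implication from (c) to (d) shows that $K(\cdot,(y,\infty))$ is isotonic on a set $G \subset \XX$ with $P(G) = 1$, simultaneously for all $y \in D$. By right-continuity this extends to all $y \in \R$, and Lemma~\ref{Lem:Fill} yields (iii).
\end{proof}

In the last proof, three ideas are taken from DM: the comparison with the parts of $R$ on either side of $x$, the left-sided density together with the decomposition of its reciprocal, and the truncation to $I(x)$. Their two extremal kernels are not needed, and boundedness of the density comes from a direct estimate.

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Density}]
Let $K_1$ be a kernel as in Theorem~\ref{Thm:Main}~(iii). In Steps~1 and~2 we fix $x \in \XX \setminus \XX_o$ and write $\kappa := K_1(x,\cdot)$. Integrating \eqref{eq:K} over $x_1$ or over $x_2$, and using Lemma~\ref{Lem:LR}, we see that
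\begin{equation}
\label{eq:sandwich}
	R(A \times \cdot) \ \lelr \ \kappa \ \lelr \ R(A' \times \cdot)
	\quad\text{for} \ A \subset (-\infty,x], \ A' \subset [x,\infty) .
\end{equation}

\noindent
\textbf{Step 1: Bounds for $\kappa$.} Let $M^- := R((-\infty,x] \times \cdot)$ and $M^+ := R([x,\infty) \times \cdot)$, and pick $c$ with $\Sse(x) < c < \Snw(x)$. Then $\varepsilon := \min\{ M^-((c,\infty)), M^+((-\infty,c)) \}$ is positive. By \eqref{eq:sandwich},
\begin{align*}
	\varepsilon \, \kappa(B) \ &\le \ M^-(B) \, \kappa((c,\infty)) \ \le \ Q(B)
		&& \text{for} \ B \subset (-\infty,c] , \\
	\varepsilon \, \kappa(B) \ &\le \ \kappa((-\infty,c)) \, M^+(B) \ \le \ Q(B)
		&& \text{for} \ B \subset (c,\infty) .
\end{align*}
Hence $\kappa$ has a $Q$-density $\varphi$ with $0 \le \varphi \le 1/\varepsilon$.

Next, partition $\R$ into $I_- < I(x) < I_+$. Since $M^-(I_+) = 0 = M^+(I_-)$, both $M^-(I(x))$ and $M^+(I(x))$ are at least $\varepsilon$. So \eqref{eq:sandwich} gives $\varepsilon \kappa(I_\pm) \le \kappa(I(x))$. As $\kappa(\R) = 1$, it follows that $\kappa(I(x)) > 0$.

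\medskip\noindent
\textbf{Step 2: Choice of the density.} Let $f_1, f_2 \ge 0$ be $Q$-densities of $M^-$ and $R((x,\infty) \times \cdot)$ with $f_1 + f_2 = 1$. By \eqref{eq:sandwich} and Lemma~\ref{Lem:LR}~(d), there is a set $F$ with $Q(F) = 1$ such that $f_j/\varphi$ is monotone on $F \cap \{f_j + \varphi > 0\}$ for $j = 1,2$. Extend these ratios to monotone functions $v_j : \R \to [0,\infty]$. Then $1/\varphi = v_1 + v_2$ on $F$, both sides being infinite where $\varphi = 0$. Replacing $\varphi$ with $\min\{1/\varepsilon, 1/(v_1 + v_2)\}$, we may thus assume that $\varphi$ has left limits everywhere and at most countably many discontinuities. Therefore
\[
	h_1(x,y) \ := \ \lim_{w \uparrow y} \, \frac{\kappa((w,y])}{Q((w,y])}
	\qquad (0/0 := 0)
\]
exists for every $y$ and is Borel measurable in $y$. It equals $0$ if $Q((w,y]) = 0$ for some $w < y$, it equals $\varphi(y)$ if $Q(\{y\}) > 0$, and it equals $\varphi(y\,-)$ otherwise. The first case occurs on the union, over rational $w$, of the $Q$-null intervals $\{y > w : Q((w,y]) = 0\}$. So $h_1(x,\cdot) = \varphi$ almost everywhere with respect to $Q$, and $h_1(x,\cdot)$ is a bounded density of $\kappa$.

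\medskip\noindent
\textbf{Step 3: Truncation.} The function $h_1$ is TP2 on $(\XX \setminus \XX_o) \times \R$. To see this, apply \eqref{eq:K} to $K_1$ with $B_j = (w_j,y_j]$ and $y_1 < w_2$, divide by $Q(B_1) Q(B_2)$, and let $w_j \uparrow y_j$. (If some $Q(B_j)$ is zero, both sides of the required inequality vanish.) The function $(x,y) \mapsto 1_{I(x)}(y)$ is TP2 too, because both endpoints of $I(x)$ are isotonic. Hence so is
\[
	h(x,y) \ := \ h_1(x,y) \, 1_{I(x)}(y) \big/ K_1(x,I(x)) .
\]
Define $K(x,\cdot)$ by the $Q$-density $h(x,\cdot)$ on $\XX \setminus \XX_o$, as the Dirac measure at $S(x)$ on $\XX_o$, and as $Q$ outside $\XX$. Then (a) and (b) hold.

Let $x_1 < x_2$ in $\XX$. If neither point is in $\XX_o$, then $K(x_1,\cdot) \lelr K(x_2,\cdot)$ because $h$ is TP2. If some $x_j$ is in $\XX_o$, then $K(x_1,\cdot)$ is concentrated on $(-\infty,S(x_j)]$ and $K(x_2,\cdot)$ on $[S(x_j),\infty)$. So the left side of \eqref{eq:K} vanishes whenever $B_1 < B_2$, and the same conclusion follows. In particular, $K(\cdot,(y,\infty))$ is isotonic on $\XX$, so $K$ is a stochastic kernel.

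It remains to check that $K = K_1$ almost everywhere. The event $\{Y > \Snw(X)\}$ is the union of the events $\{\Snw(X) \le r < Y\}$ with rational $r$. Each of these is a countable union of null events $\{X \le x, Y > r\}$ with $\Snw(x) \le r$. Likewise $\Pr(Y < \Sse(X)) = 0$. Thus $K_1(x,I(x)) = 1$ for $P$-almost all $x \in \XX$. For such $x$ the truncation changes nothing if $x \notin \XX_o$, and $I(x) = \{S(x)\}$ if $x \in \XX_o$. In both cases $K(x,\cdot) = K_1(x,\cdot)$.
\end{proof}

\end{document}
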